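# Strictly contractive noise on many sites: an exponential limit for qutrits and no limit in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raginsky showed that a strictly contractive channel $T$ admits no perfect error correction and erases stored information at a rate set by its contractivity modulus $\kappa(T)<1$. We study how far this extends to a register of $n$ sites, on which the noise is $T^{\otimes n}$. We prove that $1-\kappa(T^{\otimes n})\ge c^n$, with $c=c(T)>0$, for every strictly contractive channel of input dimension at most three. Such a register therefore has at most exponential lifetime, even under ideal error correction with a noiseless classical memory. Neither the exponential form nor the dimension three can be improved. We then show that in general no quantitative bound exists. In one fixed dimension, and for any prescribed positive function $\delta$, we construct a channel all of whose tensor powers are strictly contractive, but which protects $n$ qubits on $n$ sites with error at most $\delta(n)$ for all large $n$. The same construction proves a conjecture of Shirokov on zero-error capacities.

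## I. Introduction

A channel $T$ is strictly contractive if it shrinks every trace-norm distance between states by a factor $\kappa(T)<1$. Raginsky [1] proposed such channels as a model of noise in realizable quantum computers. He proved that they admit neither perfect codes nor noiseless subsystems, and that a memory exposed to them forgets its input like $\kappa(T)^t$ in $t$ steps. These results concern the channel acting on the whole computer. When $n$ sites suffer independent errors, one needs to know $\kappa(T^{\otimes n})$, and Ref. [1] leaves open even whether $T\otimes T$ is strictly contractive.

Later work gave partial answers. Superactivation of zero-error capacity [2–4] shows that strict contractivity can be lost at the second tensor power. This happens in input dimension four [5], but not in smaller dimensions [2,6]. Shirokov [7] found channels whose first perfect quantum code appears at an arbitrarily high tensor power, although these channels are not strictly contractive.

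On the quantitative side, Fawzi, Müller-Hermes and Shayeghi [8] proved that $n$ qubits under any nonunitary qubit noise cannot store a qubit for longer than $e^{O(n)}$ steps; see Ref. [9] for a recent extension to circuit size. They pointed out that qudit noise requires further assumptions. Doeblin coefficients [10] give bounds for some channels in any dimension, but they do not detect all strictly contractive channels, and deciding whether $\kappa(T)<1$ is NP-hard [11].

The natural further assumption is strict contractivity itself, either of $T$ or of all its tensor powers. Our two main results say what it buys.

* **For qutrits it suffices** (Propositions 2 and 3). If $T$ has input dimension at most three and $\kappa(T)<1$, then $1-\kappa(T^{\otimes n})\ge c^n$, and storage for $t$ steps needs $\Omega(\log t)$ sites. To our knowledge, only the inequality $\kappa(T^{\otimes n})<1$ was known for general qutrit channels.
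* **In general it gives no rate at all** (Proposition 5). Even if every tensor power is strictly contractive, the error of constant-rate quantum codes can fall faster than any function specified in advance. The qualitative theorem of Ref. [1] is then the only bound that holds for the whole class.

We also show that strict contractivity can persist for arbitrarily many tensor powers and then give way to perfect codes of nearly full rate (Proposition 4).

Section II collects background. Section III contains the qutrit theorem and the construction of our examples. Section IV applies them to memories and error correction, and Section V lists what remains open.

## II. Preliminaries

### A. On notation

All Hilbert spaces are finite-dimensional. We write $X^*$ for the adjoint, $M_d$ for the $d\times d$ matrices, $\varsigma_1,\varsigma_2,\varsigma_3$ for the Pauli matrices, and $\|\cdot\|_\diamond$ for the completely bounded trace norm.

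A matrix $s\in M_d$ is identified with the vector $|s\rangle=\sum_{a,b}s_{ab}|a\rangle|b\rangle$. Rank-one matrices then correspond to product vectors, and $\langle x|s|y\rangle=\langle x\otimes\bar y|s\rangle$. Transposition of the second tensor factor is denoted by $\Gamma$.

### B. Channels and transitive subspaces

The contractivity modulus is
$$\kappa(T)=\sup_{\rho\ne\sigma}\frac{\|T\rho-T\sigma\|_1}{\|\rho-\sigma\|_1},$$
and the supremum is attained on orthogonal pure states [12]. For Kraus operators $K_k$ of $T$, put
$$\mathfrak S_T=\operatorname{span}\{K_k^*K_l\},\qquad \mathfrak B_T=\Big\{\sum_{k,l}A_{kl}K_k^*K_l:\ \|A\|\le1\Big\}.$$
Every element of $\mathfrak S_T$ has a positive multiple in $\mathfrak B_T$. Moreover $\mathfrak S_{T\otimes R}=\mathfrak S_T\otimes\mathfrak S_R$, and $s\otimes s'\in\mathfrak B_{T\otimes R}$ whenever $s\in\mathfrak B_T$ and $s'\in\mathfrak B_R$.

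By Uhlmann's theorem, the least root fidelity between the outputs of two pure states is
$$f(T)=\min_{\|x\|=\|y\|=1}\ \max_{s\in\mathfrak B_T}|\langle x|s|y\rangle|.$$
The Fuchs–van de Graaf inequalities [13] give
$$\tfrac12 f(T)^2\le 1-\kappa(T)\le f(T).\tag{1}$$

A space $\mathfrak S$ of matrices is *transitive* if for all nonzero $x,y$ some $s\in\mathfrak S$ has $\langle x|s|y\rangle\neq0$. Equivalently, $\mathfrak S^\perp$ contains no nonzero product vector. By Eq. (1), $T$ is strictly contractive exactly when $\mathfrak S_T$ is transitive.

We say that $T$ *simulates* $R$ if $R=DTE$ for some channels $E,D$. In that case $\kappa(R)\le\kappa(T)$. The least error with which $T$ protects $k$ qubits is
$$\epsilon_k(T)=\min_{E,D}\|DTE-\mathrm{id}_{2^k}\|_\diamond .$$
For $k\ge1$ we have $1-\kappa(T)\le\epsilon_k(T)$. By the Knill–Laflamme theorem [14], $\epsilon_k(T)=0$ if every element of $\mathfrak S_T$ compresses to a scalar on some common subspace of dimension $2^k$.

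We allow the input and output spaces to differ. Either space can be enlarged: we precede $T$ by a left inverse of an isometric embedding, or follow it by an embedding. The old and new channels simulate each other, and so do their tensor powers. Our examples can therefore be turned into channels on a single space, as in Ref. [1].

### C. Some facts from entanglement theory and algebraic geometry

Let $\tau\ge0$ act on $\mathbb C^3\otimes\mathbb C^3$, with $\tau^\Gamma\ge0$. We use two published results.

**(F1)** If $\operatorname{rank}\tau\le3$, then $\tau$ is separable [15].

**(F2)** If $\tau$ is entangled and has rank four, then $\tau=(A\otimes B)\Pi(A\otimes B)^*$. Here $A,B$ are invertible and $\Pi$ projects onto the orthogonal complement of an unextendible product basis [16]. In particular, $\ker\tau$ is spanned by product vectors.

We also use the following standard facts about complex varieties [17].

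* Subvarieties of $\mathbb P^n$ whose dimensions sum to at least $n$ intersect.
* Every morphism $\mathbb P^3\to\mathbb P^2$ is constant.
* Projection along a projective factor preserves Zariski closed sets.
* A polynomial map whose differential is somewhere surjective has dense image in the Euclidean topology.

## III. Tensor powers of strictly contractive channels

### A. Two sufficient conditions

We begin with two conditions, valid in any dimension, that force $f(T^{\otimes n})\ge c^n$. The first is a quantitative form of the stability of unextendible product bases under tensor products [18].

**Lemma 1.** Suppose that the rank-one elements of $\mathfrak S_T$ span a transitive space. Then there is $c>0$ such that $f(T\otimes R)\ge c\,f(R)$ for every channel $R$. In particular, $f(T^{\otimes n})\ge c^n$.

**Proof.** Choose finitely many $|u_j\rangle\langle v_j|\in\mathfrak B_T$ spanning a transitive space, and let
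$$c=\min_{\rho,\sigma}\ \max_j\sqrt{\langle u_j|\rho|u_j\rangle\langle v_j|\sigma|v_j\rangle},$$
where $\rho,\sigma$ range over states. Transitivity, applied to eigenvectors of $\rho$ and $\sigma$ with nonzero eigenvalues, shows that the maximum is always positive. By compactness, $c>0$.

Given unit input vectors $x,y$ of $T\otimes R$, put $x_j=(\langle u_j|\otimes\mathbb 1)x$ and $y_j=(\langle v_j|\otimes\mathbb 1)y$. For some $j$ we have $\|x_j\|\|y_j\|\ge c$, so some $s\in\mathfrak B_R$ has $|\langle x_j|s|y_j\rangle|\ge c f(R)$. This number is the modulus of the matrix element of $|u_j\rangle\langle v_j|\otimes s\in\mathfrak B_{T\otimes R}$ between $x$ and $y$. ∎

The second condition is a variant of one in Ref. [8], which uses the least eigenvalue of the Choi matrix of $T^*T$.

**Lemma 2.** Suppose that some $P\ge0$ with range in $\mathfrak S_T$ has $P^\Gamma$ positive definite. Then $f(T^{\otimes n})\ge c^n$ for some $c>0$.

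**Proof.** After rescaling, $P=\sum_{j=1}^r|s_j\rangle\langle s_j|$ with $s_j\in\mathfrak B_T$, and $P^\Gamma\ge\lambda\mathbb 1$ with $\lambda>0$. For unit vectors $x,y$,
$$\sum_{j_1,\dots,j_n}|\langle x|s_{j_1}\otimes\dots\otimes s_{j_n}|y\rangle|^2=\langle x\otimes y|(P^\Gamma)^{\otimes n}|x\otimes y\rangle\ge\lambda^n.$$
One of the $r^n$ terms is at least $(\lambda/r)^n$, so we may take $c=\sqrt{\lambda/r}$. ∎

### B. Every strictly contractive qutrit channel satisfies one of the conditions

Let $\mathcal X\subset\mathbb C^3\otimes\mathbb C^3$ be the cone of product vectors. It has dimension five.

**Lemma 3.** (a) Every transitive subspace of $M_3$ has dimension at least five and contains a transitive subspace of dimension exactly five.

(b) If $Z$ is a four-dimensional subspace of a five-dimensional transitive space $\mathfrak S\subset M_3$, then $Z+\mathcal X$ is dense in $M_3$.

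**Proof.** (a) The variety $\mathbb P(\mathcal X)\subset\mathbb P^8$ meets every $\mathbb P^4$. Hence a subspace $L$ without nonzero product vectors has dimension at most four. If $\dim L\le3$, then $L+\mathcal X$ has dimension at most eight, and adjoining to $L$ a vector outside $L+\mathcal X$ creates no product vector. Starting from the orthogonal complement of the given space, we thus reach dimension four. The orthogonal complement of the result is the required subspace.

(b) Let $L\subset L'$ be the annihilators of $\mathfrak S$ and $Z$ under the bilinear pairing $\sum_{a,b} l_{ab}s_{ab}$. Their dimensions are four and five, and $L$ contains no matrix of rank one.

The quotient $M_3/Z$ is dual to $L'$, and the class of $a\otimes b$ is the functional $l\mapsto a^{\mathsf T}lb$. We must show that this polynomial map of $(a,b)$ has dense image. Its differential at $(a,b)$ is surjective unless some nonzero $l\in L'$ satisfies
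$$lb=0,\qquad a^{\mathsf T}l=0.\tag{2}$$

First, the determinant does not vanish identically on $L$. Otherwise every nonzero element of $L$ would have rank two. The left and right kernels would then define morphisms $\mathbb P^3\to\mathbb P^2$, and so would be constant. This would make $L$ a full $2\times2$ matrix block, which contains matrices of rank one.

The singular matrices therefore form a three-dimensional subvariety of $\mathbb P(L')$. Each matrix of rank two determines a single point $([a],[b])$ through Eq. (2). The matrices of rank one form a closed subset of $\mathbb P(L')$ that misses the hyperplane $\mathbb P(L)$, so there are finitely many of them. Each determines a set $\mathbb P^1\times\mathbb P^1$ of solutions.

Thus the solutions of Eq. (2) fill at most three dimensions of $\mathbb P^2\times\mathbb P^2$. At any other point the differential is surjective. ∎

We can now prove the dichotomy on which the qutrit theorem rests.

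**Proposition 1.** Let $\mathfrak S\subset M_3$ be transitive and five-dimensional. Then $\mathfrak S$ is spanned by rank-one matrices, or some $P\ge0$ with range in $\mathfrak S$ has $P^\Gamma$ positive definite.

**Proof.** Suppose that no such $P$ exists. Then the convex cone $\{P^\Gamma:P\ge0,\ \operatorname{ran}P\subset\mathfrak S\}$ misses the open cone of positive definite operators. Separating the two gives a nonzero $\sigma\ge0$ such that
$$q(v):=\langle v|\sigma^\Gamma|v\rangle\le0\quad\text{for all }v\in\mathfrak S.$$
On product vectors, however, $q(a\otimes b)=\langle a\otimes\bar b|\sigma|a\otimes\bar b\rangle\ge0$.

We claim that $\sigma^\Gamma\ge0$. Suppose instead that it has $\nu\ge1$ negative eigenvalues, and put $\mu=\min(\nu,5)$. The space $\mathfrak S$ meets the nonnegative spectral subspace of $\sigma^\Gamma$ in dimension at least $5-\mu$. The form $q$ vanishes on this intersection, which therefore lies in $\ker\sigma^\Gamma$. Choose $Z_0\subset\mathfrak S\cap\ker\sigma^\Gamma$ of dimension $5-\mu$.

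Consider two conditions on a tuple of vectors $(v_1,\dots,v_\mu)$:

1. the matrix $\big(\langle v_i|\sigma^\Gamma|v_j\rangle\big)$ is negative definite;
2. the space $Z_0+\operatorname{span}(v_1,\dots,v_\mu)$ is transitive.

The first defines a nonempty open set. The second defines a Zariski open set, since its complement is the projection of a closed set along $\mathbb P^2\times\mathbb P^2$. That set is nonempty, as we see by completing $Z_0$ to $\mathfrak S$, and hence it is dense. We fix a tuple satisfying both conditions.

By Lemma 3(a), the space in condition 2 has dimension five, so $Z=Z_0+\operatorname{span}(v_1,\dots,v_{\mu-1})$ has dimension four. By Lemma 3(b), we can replace $v_\mu$ by a nearby $v\in Z+\mathcal X$ while preserving condition 1. There is then a product vector
$$p=z_0+\sum_{i<\mu}\lambda_iv_i+v,\qquad z_0\in Z_0 .$$
Since $z_0\in\ker\sigma^\Gamma$, condition 1 gives $q(p)<0$. This contradiction proves the claim.

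Now $\tau=\sigma^\Gamma$ is nonzero and positive, with positive partial transpose. Since $q\le0$ on $\mathfrak S$, we have $\mathfrak S\subset\ker\tau$. The range of $\tau$ lies in $\mathfrak S^\perp$ and so contains no nonzero product vector. Hence $\tau$ is entangled. By (F1) its rank is four, so $\ker\tau=\mathfrak S$. By (F2), $\mathfrak S$ is spanned by product vectors. ∎

Our first main result follows.

**Proposition 2.** Let $T$ be a strictly contractive channel with input dimension at most three and arbitrary output dimension. There is $c=c(T)>0$ such that
$$1-\kappa(T^{\otimes n})\ge c^n\qquad\text{for all }n\ge1.\tag{3}$$

**Proof.** Enlarging the input if necessary, we assume that its dimension is three. By Lemma 3(a), $\mathfrak S_T$ contains a five-dimensional transitive subspace. Proposition 1 shows that Lemma 1 or Lemma 2 applies, so $f(T^{\otimes n})\ge c_0^n$ with $c_0>0$. Equation (1) gives Eq. (3) with $c=c_0^2/2$. ∎

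The statement is sharp in two respects. If $T$ is not a constant channel, then $f(T)<1$, and product inputs give $1-\kappa(T^{\otimes n})\le f(T)^n$. The gap is therefore exactly $e^{-\Theta(n)}$. In input dimension four, there is a channel with $\kappa(T)<1$ and $\kappa(T\otimes T)=1$ [5, Theorem 1].

### C. A family of examples in higher dimension

We now construct channels for which Eq. (3) fails although all tensor powers are strictly contractive. From Shirokov [7] we take the idea of deforming a matrix space by phases that add up on a GHZ state, together with a perturbative estimate for small phases. His undeformed space is a commutative algebra, which is not transitive. We need a transitive space whose transitivity survives the deformation.

Let $\mathcal A=\{0,1,2,4\}\subset\mathbb Z_7$ label a basis of $\mathbb C^4$. Every nonzero residue is a difference of two elements of $\mathcal A$ in exactly two ways. For $z\in\mathbb C$ and $c\in\{1,2,4\}$, with labels taken modulo 7, define
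$$\begin{aligned}E_0(z)&=|0\rangle\langle0|+|1\rangle\langle1|+z\big(|2\rangle\langle2|+|4\rangle\langle4|\big),\\ E_c(z)&=|c\rangle\langle0|+z|2c\rangle\langle c|,\\ E_{-c}(z)&=|0\rangle\langle c|+z|c\rangle\langle 2c|.\end{aligned}$$
For each $c\in\mathbb Z_7$, the matrix $E_c(z)$ is supported on the positions $(a,b)$ with $a-b=c$. Half of those entries equal $1$ and half equal $z$. Let $V_z$ be the span of these seven matrices. For $|z|=1$, each $E_c(z)$ is a partial isometry and $V_z^*=V_{1/z}$.

**Lemma 4.** If $\sum_{i=1}^n|z_i-1|\le1/300$, then $V_{z_1}\otimes\dots\otimes V_{z_n}$ is transitive.

**Proof.** Put $\omega=e^{2\pi i/7}$ and $u_h=\frac12\sum_{a\in\mathcal A}\omega^{ha}|a\rangle$ for $h\in\mathbb Z_7$. These unit vectors satisfy
$$\sum_h|u_h\rangle\langle u_h|=\tfrac74\mathbb 1,\qquad |\langle u_h|u_{h'}\rangle|^2=\tfrac18\quad(h\ne h').$$
The Gram matrix of any three of them has norm at most $1+1/\sqrt2$. For a unit vector $e$, any four of the numbers $|\langle u_h|e\rangle|^2$ therefore sum to at least $3/4-1/\sqrt2>4/100$. So at least four of these seven numbers are at least $1/100$.

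Two four-element subsets of $\mathbb Z_7$ intersect. Hence the operators $r_h=100|u_h\rangle\langle u_h|$ satisfy
$$\max_h|\langle e|r_h|e'\rangle|\ge\|e\|\,\|e'\|\qquad\text{for all }e,e'\in\mathbb C^4.\tag{4}$$
Put $r_h(z)=25\sum_c\omega^{hc}E_c(z)\in V_z$. Then $r_h(1)=r_h$, and $r_h(z)-r_h$ is a combination of eight matrix units, with coefficients of modulus $25|z-1|$.

Fix nonzero $x,y\in(\mathbb C^4)^{\otimes n}$, and let
$$\Lambda=\max_{h_1,\dots,h_n}|\langle x|r_{h_1}\otimes\dots\otimes r_{h_n}|y\rangle|.$$
We claim that $\Lambda$ also bounds every matrix element in which some of the factors are replaced by matrix units. Indeed, if all factors but one are fixed rank-one operators, the matrix element depends on the remaining factor $s$ as $\langle e|s|e'\rangle$ for some $e,e'$. By Eq. (4), a matrix unit in that position can be replaced by some $r_h$ without decreasing the modulus. Repeating this proves the claim. Taking all factors to be matrix units shows that $\Lambda>0$.

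Now choose $h_1,\dots,h_n$ attaining $\Lambda$, and expand each $r_{h_i}(z_i)$ around $r_{h_i}$. The claim gives
$$\Big|\langle x|\bigotimes_i r_{h_i}(z_i)|y\rangle\Big|\ge\Lambda\Big(2-\prod_i\big(1+200|z_i-1|\big)\Big)\ge\Lambda\,(2-e^{2/3})>0.\qquad∎$$

Transitivity is an algebraic property, so this local result extends to generic parameters. Genericity was used for a similar purpose in Ref. [3].

**Lemma 5.** If $z,w$ are algebraically independent over $\mathbb Q$, then every tensor product of copies of $V_z,V_{1/z},V_w,V_{1/w}$ is transitive.

**Proof.** Otherwise there are nonzero vectors $\xi,y$ such that
$$\xi^{\mathsf T}\Big(\bigotimes_{i=1}^nE_{c_i}(z_i)\Big)y=0\quad\text{for all }c_1,\dots,c_n,$$
where each $z_i$ is one of $z^{\pm1},w^{\pm1}$. Choose algebraically independent $z',w'$ such that $z'^{\pm1}$ and $w'^{\pm1}$ all lie within $1/(300n)$ of $1$.

The field $\mathbb C$ is algebraically closed and has infinite transcendence degree. Thus the isomorphism $\mathbb Q(z,w)\to\mathbb Q(z',w')$ extends to an embedding into $\mathbb C$ of the field generated by $z,w$ and the entries of $\xi,y$. The images of $\xi,y$ are nonzero and satisfy the same equations with $z',w'$. This contradicts Lemma 4. ∎

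To turn matrix spaces into channels, let $s_1,\dots,s_r$ be partial isometries on one Hilbert space. Define the isometries
$$J_0=|0\rangle\otimes\mathbb 1,\qquad J_j=|0\rangle\otimes s_j+|1\rangle\otimes(\mathbb 1-s_j^*s_j).$$
Since $J_0^*J_j=s_j$, the channel
$$\rho\mapsto\frac1{2r}\sum_{j=1}^r|j\rangle\langle j|\otimes\big(J_0\rho J_0^*+J_j\rho J_j^*\big)\tag{5}$$
has $\mathfrak S=\operatorname{span}\{\mathbb 1,s_j,s_j^*\}$.

For $|z|=1$, let $G_z$ be the channel (5) on $\mathbb C^2\otimes\mathbb C^4$ built from the sixteen operators $\mathbb 1\otimes|a\rangle\langle b|$ and the seven operators $|0\rangle\langle1|\otimes E_c(z)$. Block constructions of this general kind also appear in Ref. [5]. We have
$$\mathfrak S_{G_z}=\mathbb 1\otimes M_4+|0\rangle\langle1|\otimes V_z+|1\rangle\langle0|\otimes V_{1/z}.$$
The projections $s_j^*s_j$ do not depend on $z$. Hence $\|J_j(z)-J_j(z')\|\le|z-z'|$, and
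$$\|G_z-G_{z'}\|_\diamond\le|z-z'|.\tag{6}$$

**Lemma 6.** Let $|z_1|=\dots=|z_n|=1$, and let $G=G_{z_1}\otimes\dots\otimes G_{z_n}$.

(a) If all $2^n$ spaces $V_{z_1^{\pm1}}\otimes\dots\otimes V_{z_n^{\pm1}}$ are transitive, then $G$ is strictly contractive.

(b) If $z_1\cdots z_n=-1$, then $G$ simulates a noiseless qubit.

**Proof.** (a) It suffices to show that $\mathfrak S_{G_z}\otimes\mathfrak T$ is transitive whenever $V_z\otimes\mathfrak T$ and $V_{1/z}\otimes\mathfrak T$ are. We can then replace the factors one at a time.

Suppose that all matrix elements of $\mathfrak S_{G_z}\otimes\mathfrak T$ vanish between the nonzero vectors $x=|0\rangle x_0+|1\rangle x_1$ and $y=|0\rangle y_0+|1\rangle y_1$. The off-diagonal blocks show that $x_k$ and $y_{1-k}$ cannot both be nonzero. Choose $k$ with $x_k\ne0$. Then $y_{1-k}=0$, so $y_k\ne0$, and so $x_{1-k}=0$. The diagonal blocks now give $\langle x_k|M_4\otimes\mathfrak T|y_k\rangle=0$. This is impossible, because $M_4\otimes\mathfrak T$ contains the transitive space $V_z\otimes\mathfrak T$.

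(b) Take the code spanned by $|0\rangle^{\otimes n}\otimes\Omega$ and $|1\rangle^{\otimes n}\otimes\Omega$, where $\Omega=\frac12\sum_{a\in\mathcal A}|a\rangle^{\otimes n}$. The space $\mathfrak S_G$ is spanned by tensor products whose qubit factors are $\mathbb 1$, $|0\rangle\langle1|$ or $|1\rangle\langle0|$.

A product with two different kinds of qubit factor compresses to zero. A product whose qubit factors are all $\mathbb 1$ compresses to a scalar. If they are all $|0\rangle\langle1|$, the only matrix element to check is
$$\langle\Omega|\bigotimes_iE_{c_i}(z_i)|\Omega\rangle=\frac14\sum_{a,b\in\mathcal A}\ \prod_i\langle a|E_{c_i}(z_i)|b\rangle .$$
This vanishes unless all the $c_i$ agree. In that case it is a multiple of $1+z_1\cdots z_n=0$. The remaining products are adjoints of these, so the Knill–Laflamme conditions hold. ∎

One protected qubit can be amplified to a constant rate. We combine Duan's observation that a noiseless qubit can activate a large zero-error capacity [2] with the catalytic reuse of entanglement [19]. For $m\ge1$, let $W_m$ be the channel (5) on $\mathbb C^{2^{m+1}}\otimes\mathbb C^2$ built from all the operators $|\alpha\rangle\langle\beta|\otimes\varsigma_l$.

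**Lemma 7.** (a) If $R$ is strictly contractive, so is $W_m^{\otimes n}\otimes R$.

(b) The channel $\mathrm{id}_2\otimes W_m^{\otimes n}$ simulates $mn+1$ noiseless qubits.

**Proof.** (a) The space $\mathfrak S_{W_m}$ contains the rank-one operators $|\alpha\rangle\langle\beta|\otimes|v\rangle\langle v'|$ with $v\perp v'$. The orthogonal complement of their span is $M_{2^{m+1}}\otimes\mathbb 1$, which contains no rank-one operator. Apply Lemma 1 $n$ times and use Eq. (1).

(b) Put the noiseless qubit and the last qubit of $W_m$ in a Bell state, and leave the other $m+1$ qubits arbitrary. Every $|\alpha\rangle\langle\beta|\otimes\varsigma_l$ compresses to zero on this code. Hence $\mathrm{id}_2\otimes W_m$ simulates $\mathrm{id}_{2^m}\otimes\mathrm{id}_2$. The last factor serves as the noiseless qubit for the next copy of $W_m$, and induction finishes the proof. ∎

For $1\le N\le n$, these lemmas give the estimate
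$$\epsilon_{mn}\big((G_z\otimes W_m)^{\otimes n}\big)\le|1+z^N|.\tag{7}$$
To see this, put $z'=-z^{1-N}$. By Lemmas 6(b) and 7(b), the channel $G_z^{\otimes(n-1)}\otimes G_{z'}\otimes W_m^{\otimes n}$ protects $mn$ qubits perfectly, with $n-N$ copies of $G_z$ left unused. By Eq. (6), replacing $G_{z'}$ with $G_z$ costs at most $|z-z'|=|1+z^N|$.

## IV. Implications for quantum information processing

### A. Decoherence of actively corrected memories

We use the memory model of Ref. [8]. A qubit is encoded into $n$ sites, which undergo $t$ rounds of the noise $T^{\otimes n}$. The encoding, the operations between rounds and the final decoding are arbitrary ideal instruments. Their outcomes are kept in a noiseless classical record, on which later operations may depend. Let $M$ be the resulting qubit channel.

**Proposition 3.** If $\kappa:=\kappa(T^{\otimes n})<1$ and $\|M-\mathrm{id}\|_\diamond\le1/8$, then $t<1/(1-\kappa)$. In particular, $t<c(T)^{-n}$ for every strictly contractive $T$ of input dimension at most three.

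**Proof.** For every Hermitian $X$,
$$\|T^{\otimes n}X\|_1\le\kappa\|X\|_1+(1-\kappa)|\operatorname{tr}X|.\tag{8}$$
Indeed, up to an overall sign, $X=b(\rho-\sigma)+(a-b)\rho$ with $\rho,\sigma$ orthogonal states and $a\ge b\ge0$. The left side of Eq. (8) is at most $2\kappa b+a-b$, which equals the right side.

Run the memory on the inputs $|0\rangle$ and $|1\rangle$. Let $X_j(r)$ be the difference of the two unnormalized states with record $r$, taken after $j$ rounds and the instrument that follows them. Put
$$D_j=\sum_r\|X_j(r)\|_1,\qquad C_j=\sum_r|\operatorname{tr}X_j(r)|.$$
Earlier records are marginals of the final one, so $C_j\le C_t$. Instruments cannot increase the summed trace norm. Equation (8) therefore gives $D_{j+1}\le\kappa D_j+(1-\kappa)C_t$, and so
$$D_t\le2\kappa^t+C_t.$$

The accuracy of $M$ implies $D_t\ge7/4$. To bound $C_t$, write $M=\sum_rM_r$ as a sum over final records, and let $p_r,q_r$ be their probabilities on the two inputs. Complete positivity gives $|\langle0|M_r(|0\rangle\langle1|)|1\rangle|\le\sqrt{p_rq_r}$. Summing over $r$, we get $\sum_r\sqrt{p_rq_r}\ge7/8$. Hence
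$$C_t=\sum_r|p_r-q_r|\le2\sqrt{1-(7/8)^2}<1.$$
It follows that $e^{-t(1-\kappa)}\ge\kappa^t\ge3/8>e^{-1}$. The last assertion follows from Proposition 2. ∎

### B. Late onset of perfect error correction

In higher dimensions, strict contractivity of many tensor powers does not constrain the later ones.

**Proposition 4.** Let $m,N\ge1$ and $z=e^{i\pi/N}$. Let $T=G_z\otimes W_m$, whose input consists of $m+5$ qubits. Then $T^{\otimes n}$ is strictly contractive for every $n\le N/1000$, and it protects $mn$ qubits perfectly for every $n\ge N$.

**Proof.** For $n\le N/1000$ we have $n|z^{\pm1}-1|\le\pi/1000<1/300$, so Lemmas 4, 6(a) and 7(a) apply. The second assertion is Eq. (7). ∎

Shirokov [7] considered the supremum $S_*(n)$ of the zero-error quantum capacity over channels that cannot protect a qubit perfectly in $n$ uses. He obtained lower bounds of order $1/n$ and conjectured that $S_*(n)=\infty$ for every $n$. Proposition 4 proves this. The capacity can even be within five qubits of the input size while $n$ uses cannot send a single classical bit without error.

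There is also no finite algebraic test for strict contractivity of all tensor powers. On the unit circle, $G_z\otimes W_m$ has this property for every transcendental $z$, by Lemmas 5, 6(a) and 7(a). It fails for every root of unity of even order, by Eq. (7). Both sets are dense, whereas a semialgebraic subset of the circle is a finite union of points and arcs. The channel depends polynomially on $\operatorname{Re}z$ and $\operatorname{Im}z$, so the set of channels with this property is not semialgebraic.

### C. Approximate error correction without limit

Our second main result concerns the channels
$$T_{z_1,z_2}=G_{z_1}\otimes G_{z_2}\otimes W_m,\qquad|z_1|=|z_2|=1,$$
whose input consists of $m+8$ qubits. Two phases are used so that one of them is always available to give a very good code. We choose them by the nested approximation method that Khintchine used to construct singular vectors [20].

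**Proposition 5.** Let $m\ge1$, and let $\delta:\mathbb N\to(0,1]$ be any function. For a dense set of pairs $(z_1,z_2)$ on the torus, the channel $T=T_{z_1,z_2}$ has both of the following properties.

(a) $T^{\otimes n}$ is strictly contractive for every $n$.

(b) For all sufficiently large $n$,
$$0<1-\kappa(T^{\otimes n})\le\epsilon_{mn}(T^{\otimes n})\le\delta(n).$$

**Proof.** Replacing $\delta$ by its running minimum, we may assume that it is nonincreasing. List the nonzero integer polynomials in two variables as $p_1,p_2,\dots$. Put $j(k)=1$ for odd $k$ and $j(k)=2$ for even $k$. By a *box* we mean a product of two nonempty open arcs, called its sides.

We construct boxes $B_k$, integers $N_1<N_2<\cdots$, and points $\zeta_k$ in side $j(k)$ of $B_k$ with $\zeta_k^{N_k}=-1$. Begin with an arbitrary box $B_1$ and any such $\zeta_1,N_1$.

Given these data at stage $k$, choose $\zeta_{k+1}$ in the other side of $B_k$ with $\zeta_{k+1}^{N_{k+1}}=-1$ for some $N_{k+1}>N_k$. We also require that $p_k$ not vanish identically when $z_{j(k+1)}=\zeta_{k+1}$. This excludes only finitely many of the infinitely many choices.

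Keep that coordinate fixed, and take $z_{j(k)}$ sufficiently near $\zeta_k$, avoiding the finitely many zeros of $p_k$. We obtain a point of $B_k$ at which
$$p_k(z_1,z_2)\ne0,\qquad \big|1+z_{j(k)}^{N_k}\big|<\delta(N_{k+1}).\tag{9}$$
Let $B_{k+1}$ be a box around this point, with closure inside $B_k$, on which Eq. (9) holds throughout. Its side $j(k+1)$ contains $\zeta_{k+1}$, so the construction continues.

By compactness, some $(z_1,z_2)$ lies in every $B_k$. No $p_k$ vanishes there, so $z_1,z_2$ are algebraically independent. Lemmas 5, 6(a) and 7(a) now give (a).

For $n\ge N_1$, choose $k$ with $N_k\le n<N_{k+1}$. Leave the copies of $G_{z_{j(k+1)}}$ unused, and apply Eq. (7) to the remaining factors. This gives
$$\epsilon_{mn}(T^{\otimes n})\le\big|1+z_{j(k)}^{N_k}\big|<\delta(N_{k+1})\le\delta(n),$$
which proves (b). The pairs so obtained are dense because $B_1$ was arbitrary. ∎

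By (a), the results of Ref. [1] apply to every finite register built from $T$. It has no perfect code and no noiseless subsystem, and the zero-error classical capacity of $T$ is zero.

Nevertheless, decoding and re-encoding after each round stores $mn$ qubits for $t$ rounds with error at most $t\,\delta(n)$. Given any function $h\ge1$, the choice $\delta=1/(8h)$ yields a lifetime of at least $\lfloor h(n)\rfloor$ at accuracy $1/8$ for all large $n$. The dimension of a site does not depend on $h$. Thus the $\Omega(\log t)$ space bound of Ref. [8] has no analogue for this class of channels, even with $\log t$ replaced by a more slowly growing unbounded function.

## V. Conclusion

For sites of dimension at most three, strict contractivity of the single-site noise yields an exponentially small contraction gap for the register and at most an exponential memory lifetime. For larger sites it need not pass to tensor powers, and its first failure can occur arbitrarily late. Even when it passes to every power, it implies no uniform rate of decoherence.

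Several questions remain. Our constant $c(T)$ comes from compactness and convex separation, and we have not determined its best value. The fast decay in Proposition 5 already occurs for a single protected qubit under $G_{z_1}\otimes G_{z_2}$, of input dimension 64, but we do not know the least dimension in which it is possible. The phases there are transcendental and finely tuned. For channels with algebraic entries, we leave open whether strict contractivity of all powers implies Eq. (3), and whether that property can be decided by an algorithm.
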